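\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\limo}{\lim\nolimits_\omega}
\newcommand{\dist}[2]{\left|#1-#2\right|}

\title{An elementary proof of the Cartan-Hadamard theorem for relatively hyperbolic groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
R.~Coulon, M.~Hull and C.~Kent showed that a single asymptotic cone, tree-graded by the limits of cosets, suffices to make a relatively finitely presented group relatively hyperbolic.
In this article we derive their theorem from Euler's formula for planar graphs.
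The proof uses neither an auxiliary hyperbolic space nor Gromov's local-to-global theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{}
The asymptotic cones of a finitely generated group $G$ are the limits of its word metric under rescaling \cite{Gro81,DriWil84}.
Each of them records the geometry of $G$ along one sequence of scales.
Hyperbolicity is a condition on all scales at once: it holds exactly when every cone of $G$ is an $\R$-tree \cite{Gro93}.
One cone is not enough in general, as the lacunary hyperbolic groups of A.~Ol'shanski\u\i, D.~Osin and M.~Sapir show \cite{OlcOsiSap09}.
The situation changes if $G$ has finitely many defining relations.

\begin{theo}[Kapovich-Kleiner]{\rm \cite[Theorem 8.1]{OlcOsiSap09}}
\label{res: kapovich kleiner}
A finitely presented group with an $\R$-tree among its asymptotic cones is hyperbolic.
\end{theo}

Behind this result lies M.~Gromov's Cartan-Hadamard theorem.
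It says that a coarsely simply connected space is hyperbolic as soon as its balls of a sufficiently large fixed radius are \cite{Gro87}.
Proofs of this principle were given, among others, by B.~Bowditch \cite{Bow91}, P.~Papasoglu \cite{Pap96a} and R.~Coulon \cite{Cou14}.

\paragraph{}
In the relative setting, trees give way to tree-graded spaces.
By the work of C.~Dru\c tu, D.~Osin and M.~Sapir, $G$ is hyperbolic relative to a subgroup $H$ exactly when all its cones are tree-graded by the limits of the cosets of $H$ \cite[Theorem 8.5]{DruSap05}.
When this is required of one cone only, $G$ is called \emph{sparsely asymptotically tree-graded} with respect to $H$ (see Definition~\ref{def: sparse}).
The next statement settled a question of M.~Sapir.

\begin{theo}[Coulon-Hull-Kent]{\rm \cite{CouHulKen16}}
\label{res: intro - main}
Suppose that a finitely generated group $G$ is finitely presented relative to a subgroup $H$, and sparsely asymptotically tree-graded with respect to $H$.
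Then $G$ is hyperbolic relative to $H$.
\end{theo}

The original proof glues horoballs on rescaled copies of the Cayley graph, after modifying these graphs to control the distortion of the cosets.
It shows that the gluing commutes with ultra-limits, so that one of the resulting spaces is locally hyperbolic.
It then applies the Cartan-Hadamard theorem and analyzes the action of $G$ on this space.
A similar scheme appears in the work of F.~Dahmani and M.~Mj \cite{DahMj17}.
We are not aware of another proof.

\paragraph{}
Our purpose is to give a direct argument.
It covers finite collections of subgroups (Theorem~\ref{res: main}), as well as the version for group actions obtained in \cite{CouHulKen16} (Theorem~\ref{res: main geometric}).
We check the linear isoperimetric inequality by which D.~Osin defines relative hyperbolicity.
The only result on relatively hyperbolic groups that we quote is that this definition agrees with the other standard ones.
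In particular Theorem~\ref{res: kapovich kleiner} is not an ingredient: it is reproved as the case $H=\{1\}$.

Here is the idea.
We fill a loop $P$ with $k$ vertices by a planar graph whose edges have length at most $2r$, and each of whose faces is $r$-close to a coset of $H$.
Let $N_r(P)$ be the least number of vertices of such a graph.
In a tree-graded space every loop can be filled without any inner vertex.
Hence at some large scale $\sigma$, the small loops of $G$ can be filled without inner vertex too, if one accepts to increase $r$ by a tiny fraction of $\sigma$.
This fact is used twice.
\begin{enumerate}
\item By Euler's formula, half of the vertices of a filling have small degree.
Deleting such vertices and refilling the holes removes a fixed proportion of the graph, while $r$ hardly grows.
After many rounds we get $N_{3\sigma}(P)\leq N_{2\sigma}(P)/74+2k$.
\item A single subdivision restores the initial value of $r$, and gives $N_{2\sigma}(P)\leq 37N_{3\sigma}(P)$.
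\end{enumerate}
The finite relative presentation ensures that $N_{2\sigma}(P)$ is finite.
It follows that $N_{2\sigma}(P)\leq 148k$, which is the required inequality.

\paragraph{}
Several of these ideas have earlier sources.
The repeated deletion of an independent set of vertices of small degree is borrowed from D.~Kirkpatrick's algorithm for planar point location \cite{Kir83}.
The subdivision is akin to the way M.~Gromov \cite{Gro93} and P.~Papasoglu \cite{Pap96b} relate Dehn functions and asymptotic cones by dividing loops.
The filling of loops in a tree-graded space is an analogue of the chordality of intersection graphs of subtrees \cite{Gav74}.
Finally, passing from one cone to one good scale is also the first step in \cite{OlcOsiSap09} and \cite{CouHulKen16}.

\paragraph{Outline of the paper.}
Section~\ref{sec: generalities} fixes the vocabulary and states the results in full.
Fillings are introduced in Section~\ref{sec: fillings}, where the two estimates above are proved.
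Section~\ref{sec: proof} translates them in terms of relative presentations.
The last section deals with group actions and contains a few comments.


\section{Generalities about spaces and groups.}
\label{sec: generalities}

The distance between two points $x$ and $y$ is written $\dist xy$.
We say that $x$ is \emph{$r$-close} to a subset $Y$ if the closed ball of center $x$ and radius $r$ meets $Y$.
An \emph{arc} is the image of an injective path, or a single point.
Any path in a metric space contains an arc with the same endpoints.

\subsection{Tree-graded spaces.}

\begin{defi}[After C.~Dru\c tu and M.~Sapir \cite{DruSap05}]
\label{def: tree-graded}
A geodesic space $X$ is \emph{tree-graded} with respect to an indexed family $\mathcal Y$ of closed path connected subsets, the \emph{pieces}, if
\begin{itemize}
\item[$(T_1)$] pieces with different indices share at most one point;
\item[$(T_2)$] each simple closed curve lies in a piece.
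\end{itemize}
\end{defi}

In \cite{DruSap05,CouHulKen16} the pieces are asked to be geodesic.
Path connectedness is all we need.
The first lemma is standard \cite[Section 2]{DruSap05}.

\begin{lemm}
\label{res: arcs}
In a tree-graded space, an arc with both endpoints in a piece $Y$ lies in $Y$.
\end{lemm}

\begin{proof}
Otherwise, since $Y$ is closed, some subarc meets $Y$ exactly in its two distinct endpoints.
Together with an arc of $Y$ it forms a simple closed curve.
This curve lies in a piece by $(T_2)$, and that piece is $Y$ by $(T_1)$, a contradiction.
\end{proof}

\begin{lemm}
\label{res: bridge}
In a tree-graded space, let $B$ and $B'$ be closed balls which both meet a piece $Y$.
Let $C$ be a path connected set which meets $B$ and $B'$.
Then $C$ contains an arc $\alpha$ from $B$ to $B'$ which lies in a single piece.
If $B\cap B'=\emptyset$, then $\alpha$ lies in $Y$.
\end{lemm}

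\begin{proof}
Take an arc of $C$ from $B$ to $B'$.
Stop it at its first point in $B'$, and then start it at its last point in $B$.
The resulting arc $\alpha$ meets $B$ only in its initial point and $B'$ only in its terminal point.

If $B\cap B'=\emptyset$, extend $\alpha$ at each end, by an arc of $B$ and an arc of $B'$, until it reaches $Y$.
This produces an arc, which lies in $Y$ by Lemma~\ref{res: arcs}.
If $B\cap B'\neq\emptyset$ and $\alpha$ is not a point, join its endpoints by an arc of $B\cup B'$.
This produces a simple closed curve, and $(T_2)$ applies.
If $\alpha$ is a point, it lies in a piece by the convention that follows.
\end{proof}

\noindent\textbf{Convention.}
Throughout the article, Lemma~\ref{res: bridge} included, the pieces are assumed to cover the space whenever we use that lemma.
This is automatic for the cones of groups considered below, because the cosets of a subgroup cover the group.

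\subsection{Asymptotic cones.}

Let $X$ be a geodesic space or a finitely generated group.
Fix a non-principal ultra-filter $\omega$ on $\N$, base points $e_n\in X$ and positive numbers $d_n\to\infty$.
Consider the sequences $(x_n)$ for which $\dist{x_n}{e_n}/d_n$ is bounded, with the pseudo-metric $\limo\dist{x_n}{y_n}/d_n$.
The associated metric space is an \emph{asymptotic cone} of $X$, and the class of $(x_n)$ is written $\limo x_n$.
The cone is geodesic.
For any subsets $Y_n$ of $X$, the points $\limo y_n$ with $y_n\in Y_n$ $\omega$-almost surely form a closed set, written $\limo Y_n$.

\begin{defi}{\rm \cite[Section 2.2]{CouHulKen16}}
\label{def: sparse}
Let $\mathcal Y$ be a family of subsets of $X$.
We call $X$ \emph{sparsely asymptotically tree-graded} with respect to $\mathcal Y$ if some asymptotic cone of $X$ is tree-graded with respect to the non-empty sets $\limo Y_n$.
These sets are indexed by the sequences $(Y_n)$ of elements of $\mathcal Y$, up to $\omega$-almost sure equality.
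\end{defi}

\begin{rem}
With this indexing, $(T_1)$ and $(T_2)$ are the axioms $(T_1^\omega)$ and $(T_2^\omega)$ of \cite{CouHulKen16}.
The connectedness of the limit sets is not displayed there as a separate axiom, but it is part of the hypothesis.
Indeed the notion is introduced as a strengthening of the fact that these sets are the pieces of a tree-grading, and their convexity is used in \cite[Section 4]{CouHulKen16}.
\end{rem}

Rounding $d_n$ up does not change the cone, so we take $d_n$ to be an integer.
If a group of isometries preserves $\mathcal Y$ and acts co-compactly, we can translate the base points into a bounded set, and so take $(e_n)$ to be constant.

\subsection{Relatively hyperbolic groups.}

Let $G$ be a group with a finite generating set $S$, endowed with the word metric.
Let $H_1,\dots,H_m$ be subgroups of $G$.
We assume that $m\geq1$, an empty collection being replaced by the trivial subgroup.
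We put
\[
\mathcal H=G/H_1\sqcup\dots\sqcup G/H_m
\quad\text{and}\quad
F=\mathbf F(S)*H_1*\dots*H_m,
\]
where $\mathbf F(S)$ is the free group on $S$.
A \emph{coset} always means an element of $\mathcal H$.
A \emph{relation} is a non-empty word over $S^{\pm1}\sqcup H_1\sqcup\dots\sqcup H_m$ which is trivial in $G$.

\begin{defi}{\rm \cite[Definition 1.6]{Osi06}}
\label{def: relatively hyperbolic}
The group $G$ is \emph{finitely presented relative to} $\{H_1,\dots,H_m\}$ if the kernel of $F\to G$ is the normal closure of a finite set $R$.
It is \emph{hyperbolic relative to} $\{H_1,\dots,H_m\}$ if there are such a set $R$ and a constant $K$ for which every relation of length $k$ is equal in $F$ to a product of at most $Kk$ conjugates of elements of $R^{\pm1}$.
\end{defi}

By Tietze transformations, being relatively finitely presented does not depend on $S$.
Definition~\ref{def: relatively hyperbolic} is equivalent to the definition by horoballs adopted in \cite{CouHulKen16}, see \cite[Theorem 1.1]{Hru10}.
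As in \cite{CouHulKen16}, finite subgroups are left out of the collection when speaking of horoballs.
This is harmless by \cite[Theorem 2.40]{Osi06}.

\subsection{Statement of the main theorems.}

\begin{theo}{\rm \cite[Section 5]{CouHulKen16}}
\label{res: main}
Suppose that a finitely generated group $G$ is finitely presented relative to $\{H_1,\dots,H_m\}$, and sparsely asymptotically tree-graded with respect to $\mathcal H$.
Then $G$ is hyperbolic relative to $\{H_1,\dots,H_m\}$.
\end{theo}

A space $X$ is \emph{$\epsilon$-simply connected relative to} a family $\mathcal Y$ if $\pi_1(X)$ is normally generated by the loops which have diameter at most $\epsilon$ or lie in an element of $\mathcal Y$.

\begin{theo}{\rm \cite[Section 2.4]{CouHulKen16}}
\label{res: main geometric}
Consider a proper co-compact isometric action of a group $G$ on a proper length space $X$.
Let $\mathcal Y$ be a $G$-invariant collection of path connected subsets of $X$ with finitely many orbits, represented by $Z_1,\dots,Z_m$.
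Suppose that $X$ is $\epsilon$-simply connected relative to $\mathcal Y$ for some $\epsilon>0$, and sparsely asymptotically tree-graded with respect to $\mathcal Y$.
Then $G$ is hyperbolic relative to the stabilizers of $Z_1,\dots,Z_m$.
\end{theo}

In \cite{CouHulKen16} the elements of $\mathcal Y$ are moreover closed and locally undistorted.
We will not need this.


\section{Fillings of polygons.}
\label{sec: fillings}

\subsection{Definition and first properties.}

Let $X$ be a metric space and $\mathcal Y$ a family of subsets of $X$.
We think of the elements of $\mathcal Y$ as colors.
Let $r\geq0$.

\begin{defi}
An \emph{$r$-polygon} is a cyclic sequence $P=(x_1,Y_1,\dots,x_k,Y_k)$, where $k\geq1$, $x_j\in X$ and $Y_j\in\mathcal Y$, such that $x_j$ and $x_{j+1}$ are $r$-close to $Y_j$ for every $j$ modulo $k$.
The points $x_j$ are its \emph{corners}, and $Y_j$ is the color of its $j$-th \emph{side}.
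The \emph{diameter} of $P$ is that of its set of corners.
\end{defi}

Note that consecutive corners may be far apart.
We draw $P$ on the boundary of a closed disc $D$, as $k$ points separated by $k$ open arcs.

\begin{defi}
An \emph{$r$-filling} of $P$ consists of the following data.
\begin{itemize}
\item A finite graph $\Gamma$ embedded in $D$, which has the $k$ corners among its vertices and meets $\partial D$ nowhere else.
Its other vertices are called \emph{inner}.
The components of $D\setminus\Gamma$ are called \emph{faces}.
\item A label in $X$ for each vertex, the $j$-th corner being labelled $x_j$.
\item A color in $\mathcal Y$ for each face, the face containing the $j$-th side being colored $Y_j$.
\end{itemize}
Identifying vertices with their labels when measuring distances, we require that
\begin{itemize}
\item[$(F_1)$] the endpoints of each edge are at distance at most $2r$;
\item[$(F_2)$] each vertex in the closure of a face is $r$-close to the color of that face.
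\end{itemize}
We write $N_r(P)$ for the least number of vertices, corners included, of an $r$-filling of $P$.
It is infinite if there is no such filling.
\end{defi}

The sides of $P$ are not edges of $\Gamma$, and faces need not be discs.
A coloring is simply a locally constant map $D\setminus\Gamma\to\mathcal Y$, and $(F_2)$ only involves the colors seen arbitrarily near a vertex.
Consequently we may erase an edge which has the same color on both sides, and we may glue fillings along sides of the same color.
An $r$-filling is also an $r'$-filling for every $r'\geq r$.

An $r$-filling of $P$ is \emph{minimal} if it has $N_r(P)$ vertices and, subject to this, as few edges as possible.

\begin{lemm}
\label{res: minimal}
In a minimal $r$-filling of $P$, the set $\Gamma\cup\partial D$ is connected, and $\Gamma$ has neither loops nor multiple edges.
In particular $\Gamma$ has at most $3N_r(P)$ edges.
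\end{lemm}

\begin{proof}
If $\Gamma\cup\partial D$ is not connected, some face contains a simple closed curve which surrounds a vertex.
Erase everything inside this curve and extend the color of the face.
If there is a loop, erase it with everything it surrounds, and extend the color found just outside it.
If two edges $e$ and $e'$ have the same endpoints, erase $e'$ with everything between $e$ and $e'$, and extend the color found on the other side of $e'$.
In each case no remaining vertex sees a new color, so we get a smaller $r$-filling.
The last assertion is Euler's bound for simple planar graphs.
\end{proof}

\subsection{Fillings and tree-graded spaces.}

\begin{prop}
\label{res: filling in tree-graded}
Let $X$ be tree-graded with respect to a family $\mathcal Y$ which covers $X$.
Then every $r$-polygon has an $r$-filling without inner vertex.
\end{prop}

\begin{proof}
Let $P=(x_1,Y_1,\dots,x_k,Y_k)$.
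We argue by induction on $k$.
If $k=1$, color the whole disc with $Y_1$.
Assume that $k\geq2$, and let $B_j$ be the closed ball of center $x_j$ and radius $r$.
The set
\[
C=Y_2\cup B_3\cup Y_3\cup\dots\cup B_k\cup Y_k
\]
is path connected and meets $B_1$ and $B_2$.
These two balls meet $Y_1$.
Let $\alpha\subset C$ be the arc from $B_1$ to $B_2$ given by Lemma~\ref{res: bridge}.

Suppose that $k=2$.
If $B_1$ meets $B_2$, then $\dist{x_1}{x_2}\leq2r$, and we separate the two colors by one edge.
Otherwise $\alpha$ is not a point and lies in $Y_1\cap Y_2$.
Hence $Y_1=Y_2$ by $(T_1)$, and no edge is needed.

Suppose that $k\geq3$.
We claim that some piece $Y$ meets $B_1$, $B_2$ and a ball $B_j$ with $3\leq j\leq k$.
If $\alpha$ meets such a ball, take a piece containing $\alpha$.
If not, $\alpha$ is covered by $Y_2,\dots,Y_k$, and then it lies in one of them, say $Y_l$.
Indeed, either $\alpha$ is a point, or some $Y_l$ contains two of its points and is by $(T_1)$ the piece in which $\alpha$ lies.
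Now $Y=Y_l$ meets $B_1$, $B_2$, $B_l$ and $B_{l+1}$, and one of $l$, $l+1$ belongs to $\{3,\dots,k\}$.
This proves the claim.

Give the color $Y$ to the triangle inscribed in $D$ at the corners $x_1$, $x_2$ and $x_j$.
The three remaining regions carry the $r$-polygons
\[
(x_1,Y_1,x_2,Y),\qquad (x_2,Y_2,\dots,x_j,Y),\qquad (x_j,Y_j,\dots,x_k,Y_k,x_1,Y).
\]
Each has fewer than $k$ corners.
We fill them by induction and glue them to the triangle.
\end{proof}

From now on, polygons are taken in the group $G$, and the colors are the cosets.

\begin{defi}
A positive integer $\sigma$ is a \emph{good scale} if, for every $r\in[0,3\sigma]$, each $r$-polygon with at most $13$ corners and diameter at most $12\sigma$ has an $(r+\sigma/120)$-filling without inner vertex.
\end{defi}

\begin{prop}
\label{res: good scales}
If $G$ is sparsely asymptotically tree-graded with respect to $\mathcal H$, then it has arbitrarily large good scales.
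\end{prop}

\begin{proof}
Let $\omega$ and $(d_n)$ define a tree-graded cone based at the identity.
Suppose that the statement fails.
Then for every large $n$ some $r_n$-polygon $P_n$ shows that $d_n$ is not a good scale.
After a translation its first corner is the identity.
The number $k$ of corners of $P_n$ is $\omega$-almost surely constant.
Taking the limits of the corners and of the colors, we obtain an $s$-polygon in the cone, where $s=\limo r_n/d_n$.
By Proposition~\ref{res: filling in tree-graded} it has an $s$-filling without inner vertex.

Represent the color of each face by a sequence of cosets.
Keep the same graph, label it with the corners of $P_n$, and color each face with the $n$-th term of its sequence.
Because of the way pieces are indexed, the sides receive the colors prescribed by $P_n$, $\omega$-almost surely.
Conditions $(F_1)$ and $(F_2)$ for the parameter $r_n+d_n/120$ are finitely many inequalities.
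After division by $d_n$ they hold strictly in the limit, hence they hold $\omega$-almost surely.
This contradicts the choice of $P_n$.
\end{proof}

\subsection{Changing the scale.}

In this section $\sigma$ is a good scale.
We perform two operations on fillings, see Figure~\ref{fig: operations}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[gray!15] (18:1.3)--(90:1.3)--(162:1.3)--(234:1.3)--(306:1.3)--cycle;
\draw[dashed] (18:1.3)--(90:1.3)--(162:1.3)--(234:1.3)--(306:1.3)--cycle;
\foreach \a in {18,90,162,234,306}{\draw (0,0)--(\a:1.3); \fill (\a:1.3) circle (1.6pt);}
\fill (0,0) circle (1.6pt);
\node at (0,-0.4) {$v$};
\node at (54:0.65) {$D_v$};
\begin{scope}[xshift=4cm,yshift=-0.7cm]
\fill[gray!15] (0,0)--(4.8,0)--(4.2,1.2)--(0.6,1.2)--cycle;
\draw (0.6,1.2)--(0,0)--(4.8,0)--(4.2,1.2);
\draw[dashed] (0.6,1.2)--(4.2,1.2);
\draw (0,0)--(-1.1,1.4);
\draw (4.8,0)--(5.9,1.4);
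\foreach \i in {0,...,6}{\fill (0.8*\i,0) circle (1.6pt);}
\foreach \i in {1,2,3}{\fill (0.2*\i,0.4*\i) circle (1.6pt); \fill (4.8-0.2*\i,0.4*\i) circle (1.6pt);}
\node at (0,-0.3) {$u$};
\node at (4.8,-0.3) {$v$};
\node at (2.4,0.6) {$Q$};
\node at (2.4,1.7) {$Y$};
\end{scope}
\end{tikzpicture}
\caption{The discs refilled in Lemma~\ref{res: deleting} (left) and in Lemma~\ref{res: subdividing} (right). Dashed lines are not edges.}
\label{fig: operations}
\end{figure}

\begin{lemm}[Deleting vertices]
\label{res: deleting}
Let $r\leq3\sigma$, and let $P$ be an $r$-polygon with $k$ corners such that $N_r(P)$ is finite.
Then
\[
N_{r+\sigma/120}(P)-2k\leq\frac{23}{24}\bigl(N_r(P)-2k\bigr).
\]
\end{lemm}

\begin{proof}
Take a minimal $r$-filling and put $N=N_r(P)$.
By Lemma~\ref{res: minimal} the degrees add up to at most $6N$, so at most $N/2$ vertices have degree $12$ or more.
Hence at least $N/2-k$ inner vertices have degree at most $11$.
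Among them choose a maximal set $I$ of pairwise non-adjacent vertices.
It has at least $(N/2-k)/12$ elements.

Let $v\in I$.
By Lemma~\ref{res: minimal} the edges at $v$ lead to distinct vertices $z_1,\dots,z_q$, listed in cyclic order, with $1\leq q\leq11$.
Let $Y_j$ be the color seen at $v$ between the edges $vz_j$ and $vz_{j+1}$.
Thicken the union of these edges to a disc $D_v$ which contains no other part of $\Gamma$, and whose boundary meets $\Gamma$ exactly in $z_1,\dots,z_q$.
This boundary carries $(z_1,Y_1,\dots,z_q,Y_q)$.
It is an $r$-polygon by $(F_2)$, and its diameter is at most $4r\leq12\sigma$ by $(F_1)$.
As $\sigma$ is a good scale, we can replace the content of $D_v$ by an $(r+\sigma/120)$-filling without inner vertex.

The elements of $I$ are not adjacent, so the discs $D_v$ can be chosen to meet only at vertices.
Performing all the replacements, we get an $(r+\sigma/120)$-filling of $P$ with $N-|I|\leq 23N/24+k/12$ vertices.
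This is the stated inequality.
\end{proof}

\begin{lemm}[Subdividing]
\label{res: subdividing}
Every $2\sigma$-polygon $P$ satisfies $N_{2\sigma}(P)\leq37N_{3\sigma}(P)$.
\end{lemm}

\begin{proof}
We may assume that $N=N_{3\sigma}(P)$ is finite.
Take a minimal $3\sigma$-filling of $P$.
It has $E\leq3N$ edges and $k\leq N$ corners.
Near each vertex the edges cut $D$ into sectors, which we call \emph{angles}.
An inner vertex of degree $q$ has $q$ angles (recall that $q\geq1$), while a corner of degree $q$ has $q+1$.
So there are $2E+k$ angles in all.

Divide each edge into $6$ edges.
In each angle, at a vertex $v$ and of color $Y$, draw a short path of $3$ edges issuing from $v$, which we call a \emph{spoke}.
Label its free end, the \emph{tip}, by a point of $Y$ nearest to $v$.
Label the other new vertices along geodesics of $G$, repetitions being allowed, so that adjacent vertices are at distance at most $\sigma$.
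This is possible by $(F_1)$ and $(F_2)$.
The number of vertices is now
\[
N+5E+3(2E+k)\leq37N.
\]
We complete this graph to a $2\sigma$-filling without adding any vertex.

Consider an original edge $uv$ and one of its two sides, of color $Y$.
It determines an angle at $u$ and an angle at $v$.
The two spokes and the divided edge form a path of $12$ edges.
Join its two tips by a curve running alongside it in the face, so as to cut off a disc $Q$.
These discs can be taken with disjoint interiors, since they are among the regions into which the spokes cut a thin neighborhood of $\Gamma$.
Regard $\partial Q$ as a polygon with $13$ corners.
Give the color $Y$ to the curve between the tips, and to each other side the color of any coset containing one of its endpoints.
This is a $\sigma$-polygon of diameter at most $12\sigma$.
Hence it has a $2\sigma$-filling without inner vertex, which we insert in $Q$.
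We keep the $12$ edges of the path in the graph, so colors need not agree across them.
Outside the discs $Q$ we keep the original colors.

It remains to check $(F_2)$ for the colors seen outside the discs.
If an angle lies between two edges, its spoke has a disc on both sides, so only the tip is exposed; and the tip belongs to the color $Y$ of the angle.
Any other angle is bordered by a side of $P$, necessarily of color $Y$.
Its vertex is then a corner of this side, so it is $2\sigma$-close to $Y$.
The same holds for the whole spoke, which follows a shortest path to $Y$.
\end{proof}

\begin{theo}
\label{res: linear}
Let $\sigma$ be a good scale and $P$ a $2\sigma$-polygon with $k$ corners.
If $N_{2\sigma}(P)$ is finite, then $N_{2\sigma}(P)\leq148k$.
\end{theo}

\begin{proof}
Apply Lemma~\ref{res: deleting} successively with $r=2\sigma+j\sigma/120$, for $j=0,\dots,119$.
Since $(23/24)^{120}\leq e^{-5}<1/74$, we get $N_{3\sigma}(P)\leq N_{2\sigma}(P)/74+2k$.
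Lemma~\ref{res: subdividing} now gives $N_{2\sigma}(P)\leq N_{2\sigma}(P)/2+74k$.
\end{proof}


\section{Proof of Theorem~\ref{res: main}.}
\label{sec: proof}

It remains to compare fillings with van Kampen diagrams, for which we refer to \cite[Chapter V]{LynSch77}.
To a relation $w=a_1\cdots a_k$ we associate a $1$-polygon $P_w$.
Its corners are the elements $x_j=a_1\cdots a_{j-1}$ of $G$.
The color of its $j$-th side is $x_jH_i$ if $a_j$ is a letter from $H_i$, and $x_jH_1$ if $a_j$ is a letter from $S^{\pm1}$.

\begin{lemm}
\label{res: from presentation to filling}
If $G$ is finitely presented relative to $\{H_1,\dots,H_m\}$, there exists $r_0\geq1$ such that $P_w$ has an $r_0$-filling for every relation $w$.
\end{lemm}

\begin{proof}
The group $G$ is presented over $S\sqcup H_1\sqcup\dots\sqcup H_m$ by a finite set of words $R$, together with all the relations which use letters from a single $H_i$.
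Let $r_0\geq1$ bound the diameters of the polygons associated to the words of $R$.

Let $\Delta$ be a van Kampen diagram for $w$.
Its vertices are labelled by elements of $G$, in such a way that its boundary circuit visits $x_1,\dots,x_k$.
Place $\Delta$ in the interior of $D$, and join the $j$-th corner by an edge to the $j$-th vertex of this circuit.
These edges cut $D\setminus\Delta$ into a collar of $k$ regions, to which we give the colors of the sides of $P_w$.
A cell coming from $H_i$ has all its vertices in one coset of $H_i$, which we take as its color.
A cell coming from $R$ gets any coset containing one of its vertices.
Then $(F_2)$ holds for $r_0$.

Consider an edge whose endpoints $x$ and $y$ satisfy $\dist xy>r_0$.
It carries a letter from some $H_i$ and borders no cell coming from $R$.
Thus it has the color $xH_i$ on both sides.
Once all such edges are erased, $(F_1)$ holds as well.
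\end{proof}

Given $r\geq1$, let $R_r$ be the set of elements of the kernel of $F\to G$ of the form $uh$, where $u$ is a word of length at most $4r$ over $S^{\pm1}$ and $h$ belongs to some $H_i$.
This set is finite, because $u$ and $i$ determine $h$.

\begin{lemm}
\label{res: from filling to presentation}
Let $r\geq1$, and let $w$ be a relation of length $k$ such that $N_r(P_w)$ is finite.
Then $w$ is equal in $F$ to a product of at most $6N_r(P_w)+k$ conjugates of elements of $R_r^{\pm1}$.
\end{lemm}

\begin{proof}
Take a minimal $r$-filling.
By Lemma~\ref{res: minimal}, $\Gamma\cup\partial D$ is a connected planar graph.
It cuts $D$ into cells whose perimeters add up to at most $6N_r(P_w)+k$.
Write $a_j$ on the $j$-th side, and write on each edge of $\Gamma$ a geodesic word over $S^{\pm1}$ joining its endpoints.
As for any planar diagram, $w$ is equal in $F$ to a product of conjugates of the boundary words of the cells, one for each cell.
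So it suffices to express the boundary word $u_1\cdots u_q$ of a cell of perimeter $q$ as a product of $q$ conjugates of elements of $R_r$.

Let $z_1,\dots,z_q$ be the successive vertices of the cell and $gH_i$ its color.
Choose a point $y_j\in gH_i$ nearest to $z_j$, and a geodesic word $v_j$ from $z_j$ to $y_j$.
Put $h_j=y_j^{-1}y_{j+1}\in H_i$, and define $\rho_j\in F$ by
\[
v_j^{-1}u_jv_{j+1}=\rho_jh_j.
\]
If $u_j$ is a word over $S^{\pm1}$, the left-hand side has length at most $r+2r+r$, so $\rho_j\in R_r$.
Otherwise $u_j$ is a letter of $w$ from one of the subgroups, written on a side of color $gH_i$.
Then $v_j$ and $v_{j+1}$ are empty and $u_j=h_j$, so $\rho_j=1\in R_r$.
Thus $u_1\cdots u_q$ is conjugate to $\rho_1h_1\cdots\rho_qh_q$.
As $h_1\cdots h_q=1$ in $H_i$, this is a product of conjugates of $\rho_1,\dots,\rho_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res: main}]
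Let $r_0$ be given by Lemma~\ref{res: from presentation to filling}.
By Proposition~\ref{res: good scales} there is a good scale $\sigma\geq r_0$.
Let $w$ be a relation of length $k$.
Then $N_{2\sigma}(P_w)$ is finite, hence at most $148k$ by Theorem~\ref{res: linear}.
By Lemma~\ref{res: from filling to presentation}, $w$ is a product of at most $889k$ conjugates of elements of $R_{2\sigma}^{\pm1}$.
So the finite set $R_{2\sigma}$ satisfies Definition~\ref{def: relatively hyperbolic}.
\end{proof}


\section{Application and comments.}
\label{sec: application}

We finish by deducing the statement for group actions from the one for groups.

\begin{proof}[Proof of Theorem~\ref{res: main geometric}]
Fix $o\in X$, and take the tree-graded cone to be based at $o$.
By the \v Svarc-Milnor lemma, $G$ is finitely generated and $g\mapsto go$ is a quasi-isometry.
Let $B$ be a ball centered at $o$ whose translates cover $X$.
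Let $H_i$ be the stabilizer of $Z_i$, so that $gH_i\mapsto gZ_i$ is a bijection from $\mathcal H$ to $\mathcal Y$.
We check the two assumptions of Theorem~\ref{res: main}.

\emph{The cone.}
We claim that only finitely many elements of $\mathcal Y$ meet $B$.
This holds for the bounded ones, because the action is proper and there are finitely many orbits.
Suppose that infinitely many unbounded ones meet $B$.
Being connected, they all meet the sphere of center $o$ and radius $d_n$, for $n$ large.
This sphere is compact, so two of them, $Y_n\neq Y'_n$, meet it at points at most $1$ apart.
Then $\limo Y_n$ and $\limo Y'_n$ share the base point and a point at distance $1$ from it.
This contradicts $(T_1)$ and proves the claim.

Let $g_1^{-1}Z_i,\dots,g_p^{-1}Z_i$ be the translates of $Z_i$ which meet $B$.
If $gB$ meets $Z_i$, then $g\in H_ig_l$ for some $l$.
Hence $Z_i\subset H_i(g_1B\cup\dots\cup g_pB)$.
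It follows that the Hausdorff distance between $gH_io$ and $gZ_i$ is bounded independently of $g$ and $i$.
Therefore the orbit map induces a bi-Lipschitz homeomorphism between the cones, which matches the limits of cosets with the pieces.
So $G$ is sparsely asymptotically tree-graded with respect to $\mathcal H$.

\emph{The presentation.}
Let $w$ be a relation, and $x_1,\dots,x_k$ the corners of $P_w$.
Below, ``bounded'' means independently of $w$.
Let $Y_j\in\mathcal Y$ correspond to the color of the $j$-th side.
The points $x_jo$ and $x_{j+1}o$ are at bounded distance from the path connected set $Y_j$.
Join them by a path which stays at bounded distance from $Y_j$.
By assumption, the resulting loop extends to a continuous map $f\colon\Sigma\to X$, where $\Sigma$ is a disc with finitely many holes, and the boundary of each hole is sent into a set of diameter at most $\epsilon$ or into an element of $\mathcal Y$.

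Triangulate $\Sigma$, with the $k$ marked boundary points among the vertices, so that the image of each triangle has diameter at most $1$.
Label each vertex $v$ by some $g\in G$ such that $f(v)\in gB$.
Color each hole of the second kind by the corresponding coset.
Color each other hole, and each triangle, by any coset containing one of its vertices.
Finally add a collar as in Lemma~\ref{res: from presentation to filling}.
Since the orbit map is a quasi-isometry, we obtain an $r$-filling of $P_w$, where $r\geq1$ does not depend on $w$.
By Lemma~\ref{res: from filling to presentation}, the finite set $R_r$ normally generates the kernel of $F\to G$.
\end{proof}

\paragraph{A finite criterion.}
In the proof of Theorem~\ref{res: main} the asymptotic cone only serves to produce one good scale.
What we have shown is that a finitely generated, relatively finitely presented group is relatively hyperbolic as soon as it has a good scale $\sigma\geq r_0$, where $r_0$ is the largest diameter of a defining relator.
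Up to translation, this condition involves finitely many polygons.

\paragraph{The role of the presentation.}
Theorem~\ref{res: linear} holds without any assumption on the presentation of $G$.
It says that $N_{2\sigma}(P)$ is either infinite or at most $148k$.
The finite relative presentation is used only to exclude the first possibility.
It cannot be dispensed with, as observed in \cite[Section 5]{CouHulKen16}, since there are lacunary hyperbolic groups which are not hyperbolic.


\end{document}
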